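\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\td}{\operatorname{tr.deg}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ol}{\overline}
\newcommand{\LL}{\mathscr L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fw}{\mathfrak w}

\title[Equations solvable by classical functions and their inverses]{First order differential equations solvable by classical functions and their inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kumbhakar, Roy and Srinivasan classified the first order differential equations with a nonalgebraic solution in an iterated strongly normal extension. We extend the classification, over any differential field of characteristic zero with algebraically closed constants, to towers that also use inverses of classical functions. Over $\mathbb C(x)$ we allow compositions and inversions nested to any depth, and prove that an equation is solvable in this way if and only if an algebraic change of variables makes it a Riccati equation or separates its variables. We also describe the equations, of any order, that classical functions solve in parametric form.
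\end{abstract}
\maketitle

\section{Introduction}

Throughout, $C$ is an algebraically closed field of characteristic zero, and $k$ and its differential field extensions have $C$ as their constants. We consider an equation $f(y,y')=0$, with $f\in k[Y,Z]$ irreducible, that has a nonalgebraic solution $u$. Up to isomorphism, $k(f):=k(u,u')$ does not depend on $u$. Kumbhakar, Roy and Srinivasan \cite[Theorem 1.1]{KRS} proved that if $u$ lies in an iterated strongly normal extension of $k$, then some $t\in\ol{k(f)}\setminus\bar k$ satisfies a Riccati or a Weierstrass equation
\begin{equation}\label{RW}
t'=a_2t^2+a_1t+a_0,\qquad (t')^2=\alpha^2(4t^3-g_2t-g_3),
\end{equation}
where $a_i,\alpha\in\bar k$, $g_2,g_3\in C$ and $g_2^3\ne27g_3^2$. A bar denotes algebraic closure.

The elements of iterated strongly normal extensions of $C$ are the \emph{classical functions}. Their inverses need not be classical. The theorem therefore leaves aside equations such as $y'=y^3-y^2$, which one solves by writing $x$ as a classical function of $y$. Our aim is to determine what inversion adds.

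Inversion changes the independent variable, so we use fields in which no variable is preferred. A subfield $M\supsetneq C$ of a differential field is \emph{foliated} if $a'/b'\in M$ for all $a\in M$ and $b\in M\setminus C$. It is then a differential field for each derivation $d/db:a\mapsto a'/b'$, and its strongly normal extensions do not depend on $b$. Isomorphisms of foliated fields are required to fix $C$ and preserve the ratios $a'/b'$. Thus a function and its inverse, each taken with its variable, generate isomorphic foliated fields. We study three notions of solvability.

\begin{enumerate}[(a)]
\item A foliated field is \emph{parametric} if it embeds in the algebraic closure of an iterated strongly normal extension of $C$. When $k=C(x)$, the field $k(f)$ is parametric exactly when the equation has a nonalgebraic solution $x=\varphi(t)$, $y=\psi(t)$ with $\varphi,\psi$ classical.
\item A \emph{tower with inversions} is a tower of differential fields $k=E_0\subseteq\dots\subseteq E_n$ in which each $E_{i+1}$ is either strongly normal over $E_i$, or equal to $E_iM$ for a finitely generated parametric field $M$ with $M\cap E_i\ne C$. A step of the second kind adjoins elements $\psi(\varphi^{-1}(a))$, with $a\in E_i$ and $\varphi,\psi$ classical.
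\item The fields \emph{solvable by nested inversions} form the smallest class of foliated fields that contains $C(x)$ and is closed under isomorphisms, foliated subfields, strongly normal extensions, and composita of two members with a common nonconstant element. Over $\mathbb C$ this covers all finite combinations of strongly normal extension, composition and inversion (Remark \ref{analytic}).
\end{enumerate}

Two equations over $\ol{C(x)}$ are \emph{equivalent} if their fields $\ol{k(f)}$ are isomorphic as foliated fields, that is, if they differ by an algebraic change of both variables. A \emph{separable equation} is $dt/ds=g(s)h(t)$ with $g,h$ algebraic functions over $C$. A \emph{Kronecker equation} is $\eta=0$, where $\eta$ is a nonzero invariant $1$-form on a simple abelian surface over $C$. Over an arbitrary $k$ we distinguish the following types.

\begin{enumerate}[(I)]
\item (\emph{Riccati type}) Some $t\in\ol{k(f)}\setminus\bar k$ satisfies a Riccati equation over $\bar k$.
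\item (\emph{separable type}) Some $t\in\ol{k(f)}\setminus\bar k$ satisfies $t'=ah$ with $a\in\bar k$ and $h\in\ol{C(t)}$. This includes the Weierstrass type.
\item (\emph{composite type}) There are $a\in\bar k\setminus C$ and $t\in\ol{k(f)}\setminus\bar k$ such that $t$ satisfies, for $d/da$, a first order equation over $C(a)$ that is equivalent to a Riccati, Weierstrass or Kronecker equation.
\end{enumerate}

\begin{theorem}\label{main}
Let $f(y,y')=0$ be an equation over $k$ that has a nonalgebraic solution.
\begin{enumerate}[(i)]
\item It has a nonalgebraic solution in a tower with inversions if and only if it is of Riccati, separable or composite type.
\item If $k=C(x)$, then $k(f)$ is solvable by nested inversions if and only if the equation is equivalent to a Riccati equation or to a separable equation.
\item If $k=C(x)$, then $k(f)$ is parametric if and only if the equation is equivalent to a Riccati, Weierstrass or Kronecker equation.
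\end{enumerate}
\end{theorem}

Theorem \ref{relative} extends (ii) to constructions that start from arbitrary differentially algebraic functions. We do not classify solvability by nested inversions for equations over an arbitrary $k$. Part (iii) comes from a result for all orders. It says that, apart from abelian functions, a classical parametrization achieves no more than taking an algebraic function of $x,y,dy/dx,\dots$ as the independent variable.

\begin{theorem}\label{allorders}
An algebraically closed foliated field $K$ of finite transcendence degree over $C$ is parametric if and only if it lies in the algebraic closure of an iterated strongly normal extension of a subfield $K_*\subseteq K$ of one of the following forms:
\begin{enumerate}[(i)]
\item $K_*=C(s)$ with $s\notin C$;
\item $K_*$ is the function field of a simple abelian variety of dimension at least $2$, on which the derivation is proportional to an invariant vector field.
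\end{enumerate}
\end{theorem}

As applications, we show that the orbits of a Lotka--Volterra system with irrational parameter have no classical parametrization, and we give an equation with an elementary first integral that nested inversions cannot solve.

\subsection{Subfields of iterated strongly normal extensions \cite{KRS}, \cite{KS}, \cite{FLLN}}
Kumbhakar and Srinivasan \cite{KS} extended the theorem of \cite{KRS} to differential subfields of any transcendence degree, which they describe by higher order Riccati equations and abelian extensions. The conjecture of \cite{KRS} on independent solutions is settled in \cite{KS} and, with its higher order analogue, in \cite{FLLN}. In these works the derivation is fixed and the subfields are closed under it. Foliated subfields are not, so the Galois correspondence does not apply to them. We use the theorem of \cite{KRS} once a suitable independent variable has been found.

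\subsection{Implicit solutions and first integrals \cite{Sin}, \cite{JK}, \cite{LPT16}}
The study of inverses in finite terms goes back to Ritt \cite{Rit}. Singer \cite{Sin} showed that a liouvillian relation along one nonalgebraic solution forces a liouvillian first integral. Jaoui and Kirby \cite{JK} study solutions defined implicitly by elementary functions. Implicit relations use functions of several variables, and Example \ref{five} shows that inversion cannot replace them. Loray, Pereira and Touzet \cite[Theorem D]{LPT16} proved that a transversely projective foliation is given by a closed form on a finite cover, or is pulled back from a Riccati equation over a curve, or comes from a Shimura variety. By Theorem \ref{main}(ii), nested inversions reach exactly the second family and those closed forms whose variables can be separated.

\subsection*{Organisation of the paper}
Section \ref{facts} records the known results that we need, and Section \ref{outline} explains the plan. Section \ref{forms} studies differential forms on foliated fields. Theorem \ref{allorders} and part (iii) of Theorem \ref{main} are proved in Section \ref{param}, part (ii) in Section \ref{nested}, and part (i) in Section \ref{anyk}. The examples are in Section \ref{examples}.

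\section{Differential Galois Theory}\label{facts}

We work in a differentially closed field $(U,D)$ with constants $C$. A differential closure of any of our differential fields is such a field, and is differentially algebraic over it. Multiplying $D$ by $h\in U^*$ keeps $U$ differentially closed, and preserves the strongly normal extensions of any differential field containing $h$. ``Free'' means algebraically disjoint, and $\td$ is taken over $C$ unless a base is shown.

\subsection{Strongly normal extensions \cite[Chapter VI]{Kol73}, \cite{Kol74}}
Let $F\subseteq U$ be a differential field. Every strongly normal extension of $F$ embeds in $U$ over $F$. Inside $U$, strong normality is preserved by composita and by enlarging the base. Finite Galois extensions are strongly normal. If $G$ is a connected algebraic group over $C$ with Lie algebra $\fg$, and $g\in G(U)$ has logarithmic derivative $\ell(g)=g'g^{-1}$ in $\fg\otimes F$, then $F(g)$ is strongly normal over $F$. If $F=\bar F$, every strongly normal extension has this form, with $g$ generic over $F$ and with Galois group $\{\sigma_c:g\mapsto gc\mid c\in G(C)\}$.

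Let $F^+$ be the algebraic closure of the compositum of all strongly normal extensions of $\bar F$ in $U$. The differential $\bar F$-automorphisms of $F^+$ have fixed field $\bar F$. Put
\[F_0=\bar F,\qquad F_{i+1}=F_i^+,\qquad F^\infty=\bigcup_iF_i.\]
Then $F^\infty$ is the union of the iterated strongly normal extensions of $F$ in $U$, and $(F^\infty)^+=F^\infty$. For a foliated field $K$ we define $K^+$ and $K^\infty$ using any $d/db$ with $b\in K\setminus C$. Both operations preserve inclusions. In particular, if $M$ is parametric, so is every foliated subfield of $M^\infty$ of finite transcendence degree.

\subsection{Results from model theory and on movable singularities}
Let $F\subseteq E$ be algebraically closed differential subfields of $U$. An element $u$ has \emph{order one} over $F$ if $\td(F\langle u\rangle|F)=1$.

\begin{enumerate}
\item[(M1)] \emph{If $u\in E^+$ and $F\langle u\rangle$ is free from $E$ over $F$, then $u\in F^+$.} Indeed, an element of $U$ lies in $F^+$ exactly when its type over $F$ is almost internal to the constants, and a type has this property if its nonforking extension does \cite{Pil96,Pil98}; compare \cite{Ume,KS}.

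\item[(M2)] \emph{Let $u\notin F^+$ have order one over $F$. Then there are no $b_1,b_2$ of order one over $F$ such that $u,b_1,b_2$ are algebraically dependent, but pairwise independent, over $F$.} This is the triviality of order one types orthogonal to the constants, due to Hrushovski and Sokolovi\'c; see \cite{HI,PZ}.

\item[(M3)] \emph{For such $u$, there is a smallest differential field $F\subsetneq F(X)\subseteq\ol{F\langle u\rangle}$. If $u\notin E$, the corresponding field over $E$ is $E(X)$.} Here $X$ is a smooth projective curve, which we call the \emph{core}. By Hrushovski's finiteness theorem (see \cite{FM}), only finitely many realizations of the type of $u$ are algebraic over $F\langle u\rangle$, and $F(X)$ is the differential field generated by their symmetric functions. By triviality this finite set does not change over $E$.

\item[(M4)] \emph{The derivation does not preserve all the local rings of the core.} Otherwise $F(X)$ has no movable singularities and is generated by a solution of \eqref{RW} \cite{Mat}, so that $u\in F^+$.

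\item[(M5)] \emph{The elements of $U$ that are differentially algebraic over $C$ form a differentially closed field $U_0$, which is free from $E$ over $E\cap U_0$.} Indeed, the canonical base over $E$ of a tuple from $U_0$ is definable from finitely many conjugates of that tuple \cite{Pil96}, and so lies in $U_0$.
\end{enumerate}

\section{Outline of the proof of the main theorem}\label{outline}

The $1$-forms that vanish along the derivation and are invariant under it do not depend on the independent variable. We call a foliated field \emph{split} if it contains the coefficients of all its forms of this kind.

Step 1. Every field $F^+$ is split, and a split subfield of $F^+$ of transcendence degree at least two is stable under the Galois group. It follows that a foliated subfield $K$ of $F^\infty$, with $F$ split, is free from each $F_i$ over $K\cap F_i$. These intersections form a tower inside $K$. Its first term is a curve or a commutative algebraic group, which gives Theorem \ref{allorders}.

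Step 2. In a compositum of two split fields, each invariant form is a sum of forms from the two factors. For a first order equation that comes from neither factor, this decomposition separates the variables.

Step 3. Over an arbitrary $k$, we locate the step of the tower at which the solution appears and move the equation into a parametric field, where Step 1 applies. We return to $k$ through a function on the core that is determined by the movable singularities.

\section{Differential forms on foliated fields}\label{forms}

In Sections \ref{forms}--\ref{nested}, $U$ is differentially algebraic over $C$. Let $\Omega=\Omega_{U|C}$, and regard $\Omega_F=\Omega_{F|C}$ as a subset of $\Omega$ for each subfield $F\supseteq C$. Then $da\in U\Omega_F$ if and only if $a\in\bar F$. Two fields $A,B$ are free over a common subfield $J$ if and only if $U\Omega_A\cap U\Omega_B=U\Omega_J$. A subspace $N\subseteq\Omega$ is \emph{integrable} if $dN\subseteq N\wedge\Omega$. The Lie derivative along $D$ is denoted by $\LL$, and forms in its kernel are \emph{horizontal}. For $K$ foliated or equal to $C$, put
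\[N_K=\{\omega\in U\Omega_K:\omega(D)=0\},\qquad W_K=\{\omega\in N_K:\LL\omega=0\}.\]
If $b\in K\setminus C$, then $U\Omega_K=N_K\oplus U\,db$, and $N_K$ is spanned by the forms $da-(a'/b')db$. Hence $N_K$ is integrable. On $N_K$ we have $\LL=\iota_Dd$, so $N_K$ is stable under $\LL$ and $W_K$ is unchanged when $D$ is rescaled. Since $K$ is a union of foliated fields of finite transcendence degree and linear systems are solvable in $U$, we have $N_K=U\otimes_CW_K$.

We call $K$ \emph{split} if $W_K\subseteq\Omega_K$. In that case
\begin{equation}\label{dsplit}
d\omega\in\textstyle\bigwedge^2N_K\qquad(\omega\in W_K),
\end{equation}
because $d\omega\in\bigwedge^2\Omega_K$ and $\iota_Dd\omega=0$. Comparing coefficients shows that the intersection of two algebraically closed split fields is split. If split fields $K,F$ share a nonconstant element, then $W_{\ol{KF}}=W_K+W_F$, so $\ol{KF}$ is split.

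The first lemma is the existence of the algebraic part of a foliation; compare \cite{LPT18}. For differential subfields, the second is a form of the canonical base property \cite{PZ,Cha}. The use of horizontal forms goes back to Ax \cite{Ax}.

\begin{lemma}\label{algpart}
Let $A,B\supseteq C$ be algebraically closed subfields of $U$. Every finite dimensional integrable subspace $N$ of $U\Omega_A\cap U\Omega_B$ lies in $U\Omega_{A\cap B}$.
\end{lemma}

\begin{proof}
By integrability, $N$ is stable under the Lie derivatives along the $A$-derivations of $U$. These act coefficientwise on $U\otimes_A\Omega_A$, so a reduced echelon basis of $N$ lies in $\Omega_A$. The same holds for $B$. We may therefore assume that $A$ and $B$ have finite transcendence degree.

Let $\mathbb U$ be algebraically closed of infinite transcendence degree over $U$. The group $\Gamma$ generated by $\operatorname{Aut}(\mathbb U|A)$ and $\operatorname{Aut}(\mathbb U|B)$ preserves $\mathbb UN$. Choose $\sigma\in\Gamma$ and $H\in\{A,B\}$ with $\td(\sigma(A)H|H)$ maximal. After composing $\sigma$ with an automorphism over $H$, the field $\sigma(A)$ is free from $AB$ over $H$. By maximality it is then free from $AB$ over both $A$ and $B$. So the locus over $\ol{AB}$ of a transcendence basis of $\sigma(A)$ is defined over $A\cap B$. Thus $\sigma(A)$ and $A$ are free over $A\cap B$, and $\mathbb UN\subseteq\mathbb U\Omega_{\sigma(A)}\cap\mathbb U\Omega_A=\mathbb U\Omega_{A\cap B}$.
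\end{proof}

\begin{lemma}\label{meet}
Let $K,F$ be algebraically closed foliated fields, with $F$ split. Then $N_K\cap N_F=N_{K\cap F}$. If $K\cap F\ne C$, then $K$ and $F$ are free over $K\cap F$.
\end{lemma}

\begin{proof}
For the first claim we may assume $\td K<\infty$. The space $N=N_K\cap N_F$ is spanned by $W_K\cap W_F$. For $\omega$ in this set, $d\omega$ lies in $\bigwedge^2N_F$ by \eqref{dsplit} and maps to zero in $\bigwedge^2(\Omega/N_K)$. As $\bigwedge^2(N_F/N)$ injects into the latter space, $d\omega\in N\wedge\Omega$. So $N$ is integrable and Lemma \ref{algpart} applies. If $b\in K\cap F$ is nonconstant, then $U\Omega_K\cap U\Omega_F=N\oplus U\,db=U\Omega_{K\cap F}$.
\end{proof}

\begin{lemma}\label{plussplit}
Let $F$ be an algebraically closed field, foliated or equal to $C$. Every element of $W_{F^+}$ lies in $\Omega_E$ for some strongly normal extension $E$ of $F$. In particular $F^+$ and $F^\infty$ are split.
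\end{lemma}

\begin{proof}
Rescale $D$ so that it preserves $F$. Let $R$ be the $F$-algebra of elements of $U$ that satisfy a nonzero homogeneous linear differential equation over $F$. It is a union of Picard--Vessiot rings and is closed under taking antiderivatives. The module $\Omega_F$ is a union of finite dimensional differential modules, so $R\Omega_F$ is spanned over $R$ by horizontal forms $\eta_j$.

Let $F(g)$ be strongly normal, and let $\mu_l$ be the components of the Maurer--Cartan form $\mu=g^{-1}dg$. Together with $\Omega_F$ they span $\Omega_{F(g)}$. We have
\begin{equation}\label{MC}
\LL\mu=\operatorname{Ad}(g^{-1})\,d\ell(g),
\end{equation}
and the entries of $\operatorname{Ad}(g^{-1})$ lie in $R$. Hence $\LL\mu_l=\sum_jr_{lj}'\eta_j$ with $r_{lj}\in R$, and $\mu_l-\sum_jr_{lj}\eta_j$ is horizontal. Thus $U\Omega_{F^+}$ is spanned by horizontal forms defined over strongly normal extensions of $F$. Every horizontal form in this space is a $C$-linear combination of them.
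\end{proof}

\begin{lemma}\label{stable}
Let $F$ be as in Lemma \ref{plussplit}, and let $J\subseteq F^+$ be algebraically closed and split. Then $J$ and $F$ are free over $J\cap F$.
\end{lemma}

\begin{proof}
This is clear if $\td J\le1$, so assume $W_J\ne0$. Rescale $D$ so that it preserves $F$. Let $\omega\in W_J$, and choose a strongly normal extension $E=F(g)$, with group $G$, such that $\omega\in\Omega_E$. Each $\xi\in\fg$ acts on $E$ as an $F$-derivation commuting with $D$. So $\omega(\xi)$ is a constant, and the Lie derivative $\LL_\xi\omega=\iota_\xi d\omega$ is horizontal. It lies in $N_J$ by \eqref{dsplit}. Thus $\fg$ preserves $W_J\cap\Omega_E$.

Let $\lambda:\Omega\to U$ be a linear form vanishing on $N_J$. The map $c\mapsto\lambda(\sigma_c\omega)$ is given by a rational function on $G$ with coefficients in $U$, regular at every point of $G(C)$. Its iterated invariant derivatives at the identity are $\lambda(\LL_{\xi_1}\cdots\LL_{\xi_m}\omega)=0$. Since $G$ is connected, it vanishes. Hence $\sigma_c\omega\in W_J$.

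So every differential $F$-automorphism $\sigma$ of $F^+$ preserves $W_J$. By Lemma \ref{meet}, $N_{J\cap\sigma J}=N_J=N_{\sigma J}\ne0$, and therefore $\sigma J=J$. Suppose that $\sum a_ib_i=0$ is a shortest relation with $a_i\in F$ linearly independent over $J\cap F$, $b_i\in J$ and $b_1=1$. Applying $\sigma$ and subtracting gives $\sigma b_i=b_i$ for all $\sigma$. Then $b_i\in J\cap F$, a contradiction.
\end{proof}

\section{Foliated subfields of iterated strongly normal extensions}\label{param}

Let $A$ be a connected commutative algebraic group over $C$ and $\fw$ a space of invariant $1$-forms on it. Let $A_\fw$ be the largest connected closed subgroup on which $\fw$ vanishes. Being unique, it is unchanged by extension of the ground field. We shall use the following observation.

\begin{enumerate}
\item[(A)] An irreducible subvariety $Z$ of $A$ on which $\fw$ vanishes, defined over any algebraically closed extension of $C$, lies in a coset of $A_\fw$.
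\end{enumerate}
Indeed, the subgroup generated by $Z-Z$ is the image of some $Z^{2m}$ under the alternating sum, so $\fw$ vanishes on it.

\begin{proposition}\label{filtration}
Let $F$ be an algebraically closed split differential field, possibly $C$. Let $K\subseteq F^\infty$ be algebraically closed and foliated, with $\td K<\infty$, and put $K_i=K\cap F_i$.
\begin{enumerate}[(a)]
\item $K$ and $F_i$ are free over $K_i$.
\item If $K_i\ne C$, then $K_{i+1}\subseteq K_i^+$.
\item If $K_i=C$ and $\td K_{i+1}\ge2$, then $K_{i+1}=\ol{C(p)}$, where $p$ is a generic point of a connected commutative algebraic group $A$ over $C$ and $\ell(p)=\lambda v$ with $v\in\Lie A$ and $\lambda\in F_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The fields $F_i$, $K^+$ and $J_i=K^+\cap F_i$ are split. For large $i$ we have $J_i\ne C$, so $K^+$ and $F_i$ are free over $J_i$ by Lemma \ref{meet}. If this holds for $i+1$, then Lemma \ref{stable}, applied to $J_{i+1}\subseteq F_i^+$, gives
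\[U\Omega_{K^+}\cap U\Omega_{F_i}=U\Omega_{J_{i+1}}\cap U\Omega_{F_i}=U\Omega_{J_i}.\]
So it holds for every $i$. The same lemma, applied to $J_i\subseteq K^+$, now gives
\[U\Omega_K\cap U\Omega_{F_i}=U\Omega_K\cap U\Omega_{J_i}=U\Omega_{K_i}.\]

(b) Apply (a) and (M1), with the derivation $d/db$ for some $b\in K_i\setminus C$.

(c) Write $J=K_{i+1}$, $H=F_i$ and $n=\td J$. Choose a strongly normal extension $H(g)$, with group $G$, such that $J\subseteq\ol{H(g)}$. We work in $\Omega_{U|H}$, into which $U\Omega_J$ injects by (a). By \eqref{MC}, the components of $g^{-1}dg$ are a horizontal basis of $U\Omega_{H(g)|H}$. So the image of $W_J$ is a space $\fw\subseteq\fg^*$ of left invariant forms, of dimension $n-1$. Since $N_J$ is integrable, $\ff=\fw^\perp$ is a Lie subalgebra.

Fix $b\in J\setminus C$, and extend $d/db$ from $J$ to an $H$-derivation $\delta$ of $\ol{JH}$. As $J$ and $H$ are linearly disjoint over $C$, the constants of $\delta$ are $H$. An element $z$ with $dz\in U\fw$ lies in $\ol{JH}$ and satisfies $\delta z=0$. Hence
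\begin{equation}\label{noint}
dz\in U\fw\quad\Longrightarrow\quad z\in H.
\end{equation}
If a closed subgroup $G_1$ has $\Lie G_1\supseteq\ff$, then the functions on $G/G_1$ have their differentials in $U\fw$, so $G_1=G$. We apply this to the normalizer of $\ff$ and then to the kernel of the action on $\fg/\ff$, and obtain $[\fg,\fg]\subseteq\ff$. So $\fw$ comes from a commutative quotient $A$ of $G$, which we choose with $A_\fw=0$. Replace $g$ by its image in $A$.

The forms of $\fw$ vanish on the locus of $g$ over $\ol{JH}$. By (A), $g\in A(\ol{JH})$, so $\dim A\le n$. By \eqref{noint}, $\dim A\neq\dim\fw$. Thus $\dim A=n$, and the annihilator of $\fw$ in $\Lie A$ is a line $Cv$.

The point $g$ defines a correspondence over $H$ between a model of $J$ and $A$. It is generically finite on both sides and matches the direction of $\delta$ with that of $v$. By the Nullstellensatz there is such a correspondence over $C$. Hence $J=\ol{C(p)}$ for a generic point $p\in A(J)$, with $\ell(p)=\lambda v$ for some $\lambda\in U$.

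It remains to show that $\lambda\in H$. The forms $p^*\eta$, for $\eta\in\fw$, are closed and vanish on $D$, so they span $W_J$. Thus $p^*\eta=g^*\tilde\eta$ in $\Omega_{U|H}$, with $\tilde\eta\in\fw$. Let $B$ be the largest connected closed subgroup of $A\times A$ on which all the forms $(\eta,-\tilde\eta)$ vanish. By (A), $(p,g)\in q+B$ with $q\in(A\times A)(H)$. Since $A_\fw=0$, the space $\Lie B$ injects into the second factor. The second component of $\ell(p,g)-\ell(q)\in\Lie B\otimes U$ has coefficients in $H$. So the first one does too, and $\lambda\in H$.
\end{proof}

\begin{corollary}\label{bottom}
In Proposition \ref{filtration}, suppose that $\td(K\cap F)\le1$. Then $K\subseteq K_*^\infty$ for a subfield $K_*$ as in Theorem \ref{allorders}.
\end{corollary}

\begin{proof}
Let $K_j$ be the first of the fields $K_i$ that differs from $C$. By (b), $K\subseteq K_j^\infty$. If $\td K_j=1$ we are done. Otherwise $j\ge1$ and (c) applies. Let $\bar p$ be the image of $p$ in a quotient of $A$ of least positive dimension. This quotient is a curve or a simple abelian variety. For the derivation $\lambda^{-1}D$, the field $C(p)$ is strongly normal over $C$, hence over its differential subfield $C(\bar p)$. So $K\subseteq C(\bar p)^\infty$.
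\end{proof}

\begin{proof}[Proof of Theorem \ref{allorders} and Theorem \ref{main}(iii)]
If $K$ is parametric, apply Corollary \ref{bottom} with $F=C$. Conversely, each $K_*$ is strongly normal over $C$ for a suitable multiple of $D$, so $K$ is parametric. Now let $\td K=2$. In case (ii) of Theorem \ref{allorders} we have $K=\ol{K_*}$, which is a Kronecker equation. In case (i), \cite[Theorem 1.1]{KRS} over $C(s)$ gives a Riccati or a Weierstrass equation. Conversely, the solutions of \eqref{RW} lie in iterated strongly normal extensions of the base.
\end{proof}

\section{Nested inversions}\label{nested}

A \emph{surface} is an algebraically closed foliated field $L$ with $\td L=2$. It is \emph{special} if it belongs to a Riccati equation or to a separable equation. Parametric surfaces are special, because Weierstrass equations are separable and Kronecker equations are equivalent to separable ones. To see the latter, pull back the invariant form under the addition map $\Gamma_1\times\Gamma_2\to A$ of two general curves in the abelian surface.

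\begin{proposition}\label{amalgam}
Let $M_1,M_2$ be foliated fields with $M_1\cap M_2\ne C$. If a surface $L\subseteq(M_1M_2)^\infty$ is not special, then $L\subseteq M_1^\infty$ or $L\subseteq M_2^\infty$.
\end{proposition}

\begin{proof}
Take $D=d/da$ with $a\in M_1\cap M_2$ nonconstant. Put $P_i=M_i^\infty$ and $P_0=P_1\cap P_2$, so that $P_0^+=P_0$. These differential fields are split, and so is $F=\ol{P_1P_2}$. By Lemma \ref{meet}, $P_1$ and $P_2$ are free over $P_0$. Since $L$ is not parametric, Corollary \ref{bottom} gives $L\subseteq F$. Suppose that $L$ lies in neither $P_1$ nor $P_2$.

Case (i). $\td(LP_0|P_0)=2$. Since $W_F=W_{P_1}+W_{P_2}$, the line $N_L$ is spanned by a form $\omega_1+\omega_2$ with $\omega_i\in\Omega_{P_i}$. Let $S$ be a model of $L$, and $\nu$ a nonzero $1$-form on $S$ that spans $N_L$. Over $P_0$ we then have varieties $Y_i$ with function fields in $P_i$, a generically finite map $Z\to Y_1\times Y_2$, and a dominant map $\pi:Z\to S$, such that $\pi^*\nu$ is a nonzero multiple of $\omega_1+\omega_2$.

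At a general point of $Z$, the images under $d\pi$ of the tangent spaces of $Y_1$ and $Y_2$ span the tangent plane of $S$. Both are nonzero, because $L\not\subseteq P_2$ and $L\not\subseteq P_1$. So there are curves $\Gamma_i\subseteq Y_i$ through this point whose tangents have independent images. Restricting $Z$ gives a correspondence between $\Gamma_1\times\Gamma_2$ and $S$, generically finite on both sides, under which $\nu$ is proportional to $\omega_1|_{\Gamma_1}+\omega_2|_{\Gamma_2}$. By the Nullstellensatz, curves, forms and a correspondence with these properties exist over $C$. Neither of the two forms is zero, since $L$ has no new constants. Thus $L$ belongs to a separable equation, a contradiction.

Case (ii). $\td(LP_0|P_0)=1$. The line $U\Omega_L\cap U\Omega_{P_0}$ is spanned by a form $\theta$ with coefficients in $LP_0$. By Lemma \ref{meet}, $N_L\cap N_{P_0}=N_{L\cap P_0}=0$, so $\theta(D)\ne0$. Expanding $\theta$ in $\Omega_{P_0}$ shows that $\theta(D)\in LP_0$. Expanding it in $\Omega_L$ shows that $\theta(D)/b'\in LP_0$ for $b\in L\setminus C$. So $LP_0$ is a differential field. Any $u\in L\setminus P_0$ therefore has order one over $P_0$, and lies in neither $P_1$ nor $P_2$.

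By Lemma \ref{meet}, the differential field $E=\ol{P_1(u)}$ is free from $P_2$ over $E\cap P_2$. As $u\in\ol{P_1P_2}$, it follows that $u$ is algebraic over $P_1(E\cap P_2)$. Since $P_2$ is free from $P_1$ over $P_0$, we get $E\cap P_2=\ol{P_0(b_2)}$ with $b_2$ of order one over $P_0$. Symmetrically we find $b_1\in P_1$, and
\[u\in\ol{P_1(b_2)}\cap\ol{P_2(b_1)}=\ol{P_0(b_1,b_2)}.\]
The elements $u,b_1,b_2$ are pairwise independent over $P_0$, and $u\notin P_0^+$. This contradicts (M2).
\end{proof}

Let $\Phi$ be a class of foliated fields of finite transcendence degree. Denote by $\mathscr C(\Phi)$ its closure under the operations that define solvability by nested inversions.

\begin{theorem}\label{relative}
Let $L$ be a surface that is not special. If $L$ embeds in $\bar M$ for some $M\in\mathscr C(\Phi)$, then it embeds in $M_0^+$ for a single $M_0\in\Phi$.
\end{theorem}

\begin{proof}
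Consider the foliated fields $M$ of finite transcendence degree such that $L$ does not embed in $M^\infty$. They form a class closed under isomorphisms, foliated subfields and strongly normal extensions. By Proposition \ref{amalgam}, it is also closed under composita of two members with a common nonconstant element. So it cannot contain $\Phi$, and $L$ embeds in $M_0^\infty$ for some $M_0\in\Phi$. Now apply Corollary \ref{bottom} to the split field $M_0^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Surfaces in $C(x)^+$ are parametric, hence special. So necessity follows from Theorem \ref{relative} with $\Phi=\{C(x)\}$. Conversely, finite extensions lie in Galois extensions, so it suffices to treat the two normal forms. Riccati equations give parametric fields. If $t'/h(t)=g(s)s'$, choose $\tau\in U$ whose derivative is this element. Then $C(s,g(s),\tau)$ and $C(t,h(t),\tau)$ lie in iterated strongly normal extensions of $C(s)$ and $C(t)$ respectively, and they share the nonconstant element $\tau$.
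\end{proof}

\begin{remark}\label{analytic}
Let $\mathscr R$ be the smallest class of germs of analytic functions of one variable that contains $x$ and is closed under analytic continuation, composition, inversion, and passage to elements of an iterated strongly normal extension of $\mathbb C(x)\langle\varphi_1,\dots,\varphi_n\rangle$ with $\varphi_i\in\mathscr R$. For $\varphi\in\mathscr R$, the field $\mathbb C(x)\langle\varphi\rangle$ is solvable by nested inversions. Indeed, continuation and inversion do not change this foliated field. The function $\psi\circ\varphi$ lies in its compositum with a copy of $\mathbb C(x)\langle\psi\rangle$, and the two fields share $\varphi$. Conversely, suppose that an algebraic change of variables separates an equation. Then $t(s)$ is obtained by inverting an abelian integral, $x$ and $y$ are algebraic in $s$ and $t(s)$, and inverting $x(s)$ gives $y(x)$. The Riccati case needs only the last inversion. So a first order equation over $\mathbb C(x)$ that is solvable in $\mathscr R$ is solvable with two inversions.
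\end{remark}

\section{Equations over an arbitrary differential field}\label{anyk}

\begin{proposition}\label{pairs}
Let $J\subset K$ be algebraically closed parametric fields with $\td(K|J)=1$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $K\subseteq J^+$.
\item There is $s\in K\setminus J$ with $ds/db\in J\cdot h$ for some $h\in\ol{C(s)}$ and $b\in J\setminus C$.
\item There is a surface $L\subseteq K$ with $L\not\subseteq J$ and $L\cap J\ne C$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $K\subseteq C^\infty$. Take $F=C$ in Proposition \ref{filtration}, and put $J_i=J\cap F_i$ and $K_i=K\cap F_i$. By part (a) of that proposition, $K_i$ is free from $J$ over $J_i$, so $\td(K_i|J_i)\le1$. Let $j\ge1$ be least with $K_j\ne J_j$. Then $K=\ol{JK_j}$. If $K_{j-1}\ne C$, then $K_j\subseteq K_{j-1}^+=J_{j-1}^+$, and (a) holds. So assume that $K_{j-1}=C$, and put $n=\td K_j$.

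Case (i). $n\ge3$. By Proposition \ref{filtration}(c), applied to $J$, the field $E=\ol{J_jF_{j-1}}$ is closed under $D$. Moreover $K_j\subseteq E^+$, and $K_j$ is free from $E$ over $J_j$. By (M1), with $d/db$ for $b\in J_j\setminus C$, we get $K_j\subseteq J_j^+$. So (a) holds.

Case (ii). $n=2$. Then (c) holds with $L=K_j$.

Case (iii). $n=1$. Then $K_j=\ol{C(s)}$ with $s\notin J$, and $J_j=C$. Let $l>j$ be least with $J_l\ne C$, so that $K_{l-1}=\ol{C(s)}$. If $\td J_l=1$, then (c) holds with $L=K_l$. Otherwise Proposition \ref{filtration}(c) gives $\lambda\in F_{l-1}$ such that $\lambda/b'\in J$ for $b\in J_l\setminus C$. Then $s'/\lambda\in K\cap F_{l-1}=\ol{C(s)}$, and $ds/db=(\lambda/b')(s'/\lambda)$. This is (b).
\end{proof}

From now on $U$ need not be differentially algebraic over $C$.

\begin{lemma}\label{descent}
Let $k\subseteq E$ be algebraically closed differential fields. Let $u\notin E^+$ have order one over $k$, and put $K=\ol{k(u)}$. Suppose that $\ol{EK}$ contains a surface $L$ with $L\not\subseteq E$ and $L\cap E\ne C$. Then either $K$ is of separable type over $k$, or $L\subseteq K$ and $L\cap k\ne C$.
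\end{lemma}

\begin{proof}
Put $A=L\cap E=\ol{C(a)}$, and let $X$ be the core of $u$ over $E$. By (M3), $X$ has a model over $k$ whose function field lies in $K$ and is preserved by $D$. It also has a model over $A$ whose function field lies in $L$ and is preserved by $d/da$. Call a point of $X$ \emph{distinguished} if it is rational on both models.

By (M4), there is a point $q$ whose local ring is not preserved by $D$. Such points are unaffected by rescaling $D$ by $E^*$, and on either model they arise from points of that model. So $q$ is distinguished.

We claim that there are three distinguished points if $X$ has genus zero. Write $E(X)=E(t)$ with $t(q)=0$, so that
\[t'=c_0t^{-m}+c_1t^{1-m}+\cdots,\qquad m\ge1,\quad c_0\ne0.\]
Replacing $t$ by $t/(1+\beta t)$ replaces $c_1$ by $c_1-(m+2)\beta c_0$. So the condition $c_1=0$ determines $t$ up to a factor in $E^*$. It is unaffected by rescaling $D$, and it can be achieved on either model. The differential $d(t'/t)$ on $X$ is then also determined up to a factor in $E^*$. Hence its zeros and poles are distinguished, as are $t=0$ and $t=\infty$. If it has no other zeros or poles, then $t'/t=c_0t^{-m-1}+e$ with $e\in E$. In that case $t^{m+1}$ satisfies a linear equation over $E$, contrary to $u\notin E^+$. This proves the claim.

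So $X$, of genus $\gamma$ say, carries $n$ distinguished points with $2\gamma-2+n>0$. Together with the generic point of $X$, they define a point of the moduli space $M_{\gamma,n+1}$ that is rational over the function fields of both models. It is not rational over $E$, because the $n$-pointed curve has only finitely many automorphisms. One of its affine coordinates is therefore an element $z\in(K\cap L)\setminus E$.

Let $T^r+e_1T^{r-1}+\dots+e_r$ be the minimal polynomial of $z'$ over $E(z)$. Since $z'\in K$ and $z'/a'\in L$, linear disjointness gives $e_j\in k(z)$ and $e_j/(a')^j\in A(z)$. Let $\mu^r$ be the leading coefficient of the nonzero rational function $e_r$. Then $\mu\in k$ and $\mu/a'\in A$, so
\[e_j/\mu^j\in k(z)\cap A(z)=(k\cap A)(z).\]
If $k\cap A=C$, then $z'/\mu\in\ol{C(z)}$ and $K$ is of separable type. Otherwise $A\subseteq k$, and $L=\ol{A(z)}\subseteq K$.
\end{proof}

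\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $u$ be a nonalgebraic solution in a tower with inversions $E_0\subseteq\dots\subseteq E_n\subseteq U$. If $u\in k^+$, then \cite[Theorem 1.1]{KRS} shows that the equation is of Riccati or Weierstrass type. Assume that $u\notin k^+$. Let $i$ be largest such that $u\notin E:=\ol{E_i}$. By (M1), $u\notin E^+$. So $E_{i+1}=E_iM$, where $M$ is parametric and shares a nonconstant element $a$ with $E$.

Use the derivation $d/da$. The split field $P=M^\infty$ lies in $U_0$. By (M5) and Lemma \ref{meet}, each of $E$ and $\ol{E(u)}$ is free from $P$ over its intersection with $P$. Since $u\in\ol{EP}$, there is $w\in(\ol{E(u)}\cap P)\setminus E$, and $w$ has order one over $E\cap P$. Choose an algebraically closed differential subfield $J\subseteq E\cap P$, of finite transcendence degree and containing $a$, over which $w$ has order one. The field $\ol{J(w)}$ is parametric, so Proposition \ref{pairs} applies to $J\subset\ol{J(w)}$.

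Alternative (a) is excluded because $u\notin E^+$. Alternative (c) gives a parametric surface $L$ as in Lemma \ref{descent}. In alternative (b) we have $s'=eh$ with $e\in E$ and $h\in\ol{C(s)}$. Choose $\tau$ with $\tau'=e$, and replace $E$ by $\ol{E(\tau)}$. Since $u\notin k^+$ is still transcendental over this field, (M1) again gives $u\notin E^+$. As $d\tau/ds=1/h$, the field $L=\ol{C(s,\tau)}$ is a parametric surface as in Lemma \ref{descent}. In both cases that lemma, applied over $\bar k$, and Theorem \ref{main}(iii) show that the equation is of separable or composite type.

For the converse, finite algebraic steps can be absorbed in Galois extensions. An equation of Riccati type is then solved by a Picard--Vessiot extension. For the separable type, adjoin $\tau$ with $\tau'=a$, and then the parametric field $C(t,h,\tau)$. For the composite type, adjoin $C(a,t,dt/da)$, which is parametric by Theorem \ref{main}(iii).
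\end{proof}

\section{Equations with elementary first integrals}\label{examples}

We use a lemma of Ax and Rosenlicht \cite[Proposition 4]{Ros}: if $c_1,\dots,c_n\in C$ are linearly independent over $\mathbb Q$ and $\sum c_i\,du_i/u_i+dv=0$ in $\Omega_{L|A}$, where $A\supseteq C$, then $v$ and all the $u_i$ are algebraic over $A$. It shows that the two equations below have no algebraic first integral, so they define surfaces. Note that on a surface $L$ a closed form in $N_L\cap\Omega_L$ is unique up to a constant factor.

\begin{lemma}\label{closed}
Let $L$ be the surface of a Riccati equation over $A=\ol{C(s)}$, and suppose that $N_L$ is spanned by a closed form $\omega\in\Omega_L$. Then there is $z\in L\setminus A$ such that $\omega$ is a constant multiple of $dz+\eta$ or of $dz/z+\eta$, with $\eta\in\Omega_A$.
\end{lemma}

\begin{proof}
Take $D=d/ds$, and write $\omega=w\,(dt-(a_2t^2+a_1t+a_0)ds)$. Closedness means that $w'=-(2a_2t+a_1)w$. So $\varphi_1=t\sqrt w$ and $\varphi_2=\sqrt w$ satisfy
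\[\varphi_1'=\tfrac12a_1\varphi_1+a_0\varphi_2,\qquad\varphi_2'=-a_2\varphi_1-\tfrac12a_1\varphi_2.\]
The Galois group of this system over $A$ is a connected subgroup of $\mathrm{SL}_2$. Since $A(\varphi_1,\varphi_2)$ and $A(t)$ have transcendence degree one over $A$, the solution and the line it spans both have orbits of dimension one. This excludes $\mathrm{SL}_2$ and its Borel subgroups. So the group is $\mathrm G_a$ or $\mathrm G_m$, and $L=\ol{A(z)}$ with $z'\in A$ or $z'/z\in A$. The claim follows from the uniqueness of $\omega$.
\end{proof}

\begin{example}
For $\alpha\in C\setminus\mathbb Q$, the orbits of the Lotka--Volterra system $\dot x=\alpha x(1-y)$, $\dot y=y(x-1)$ satisfy the separable equation
\[\omega=d(x+\alpha y)-\frac{dx}x-\alpha\frac{dy}y=0.\]
We claim that its surface $L$ is not parametric. It is not of Kronecker type, because $\omega$ has poles. By Theorem \ref{main}(iii) and Lemma \ref{closed}, it remains to exclude that, for some $A=\ol{C(s)}$, the image of $\omega$ in $\Omega_{L|A}$ is exact, holomorphic, or of the form $c\,dz/z$. Its residues are the numbers $-\operatorname{ord}x-\alpha\operatorname{ord}y$. In the first two cases they vanish, so $x,y\in A$, which is absurd. In the third case all poles are simple, so $x+\alpha y\in A$. The residues lie in $c\mathbb Z$, so $x^my^n\in A$ for some integers $m,n$ not both zero. But $x+\alpha y$ and $x^my^n$ are algebraically independent. Hence no nonalgebraic orbit has a classical parametrization, whatever the choice of time.
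\end{example}

\begin{example}\label{five}
Let $c_1,\dots,c_5\in C$ be linearly independent over $\mathbb Q$, let
\[(f_1,\dots,f_5)=(x,\ x-1,\ y,\ y-1,\ x-y),\]
and consider the equation $\omega=\sum c_i\,df_i/f_i=0$. Its solutions are given implicitly by
\[x^{c_1}(x-1)^{c_2}y^{c_3}(y-1)^{c_4}(x-y)^{c_5}=\text{constant}.\]
We claim that it is not solvable by nested inversions. Otherwise, by Theorem \ref{main}(ii) and Lemma \ref{closed}, its surface is $L=\ol{C(s,t)}$ with $\omega=\eta_1+\eta_2$, where $\eta_1\in\Omega_{\ol{C(s)}}$ and $\eta_2\in\Omega_{\ol{C(t)}}$.

Let $\sigma$ be an embedding of $L$ that fixes $\ol{C(t)}$ and sends $s$ to a new indeterminate $\tilde s$. Then $\omega-\sigma\omega$ vanishes over $C(s,\tilde s)$, so each $f_i/\sigma f_i$ is algebraic over that field. Hence $\partial_t\log f_i$ is fixed by $\sigma$ and lies in $\ol{C(t)}$. That is, $\partial_s\partial_t\log f_i=0$.

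For $f_1$ and $f_2$ this reads $xx_{st}=x_sx_t=(x-1)x_{st}$, so $x_sx_t=0$. Likewise $y_sy_t=0$. After interchanging $s$ and $t$ if necessary, $x$ depends only on $s$ and $y$ only on $t$. But then
\[\partial_s\partial_t\log(x-y)=\frac{x_sy_t}{(x-y)^2}\ne0,\]
a contradiction.
\end{example}

\end{document}
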